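\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\del}{\backslash}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\cl}{cl}

\title[M\"obius Polynomials and the Tutte Polynomial]{The M\"obius
  Polynomials of a Matroid and Its Dual Do Not Determine Its Tutte
  Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The M\"obius polynomial of a matroid records the doubly indexed
  Whitney numbers of its lattice of flats.  Jurrius and Pellikaan
  asked whether the M\"obius polynomials of a simple, cosimple matroid
  and of its dual together determine the Tutte polynomial.  We show
  that they do not, using two $3$-connected matroids on twenty
  elements.  We then find exactly what is lost: for girth $g\geq 3$
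  and cogirth $g^*\geq 3$, the possible differences of Tutte
  polynomials are the multiples of $(xy-x-y)x^{g^*-1}y^{g-1}$.  All of
  them occur even when the lattices of flats have the same flag
  numbers, as do those of the duals.  We show that the answer is
  positive when $g+g^*$ is at least two more than the rank or the
  corank, which improves a bound of Jurrius, and that this is sharp
  for infinitely many parameters.  In particular, the answer is
  positive in rank at most four and negative in rank five.
\end{abstract}

\maketitle

\section{Introduction}

Two bivariate polynomials that generalize the characteristic
polynomial of a matroid $M$ are the \emph{Tutte polynomial}
$$T(M;x,y)=\sum_{X\subseteq E(M)}(x-1)^{r(M)-r(X)}(y-1)^{|X|-r(X)}$$
and the \emph{M\"obius polynomial}
$$\mu(M;s,t)=\sum_{F\subseteq G}\mu(F,G)\,s^{r(F)}t^{r(M)-r(G)}.$$
The second sum is over pairs of flats, and $\mu(F,G)$ is the M\"obius
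function of the lattice of flats.  The coefficients of $\mu(M;s,t)$
are the doubly indexed Whitney numbers of the first kind \cite{GZ}.
For simple matroids, the Tutte polynomial is equivalent to the
coboundary polynomial, and for the matroid of a linear code it gives
the weight enumerator \cite{Greene}.  Jurrius and Pellikaan \cite{JP}
showed that neither of $T(M)$ and $\mu(M)$ determines the other.

Although $T(M)$ determines $T(M^*)$, the polynomial $\mu(M^*)$ carries
information that $\mu(M)$ does not.  This led to the Main Question of
Jurrius \cite{Jurrius}, which she attributes to Pellikaan: if $M$ is
simple and cosimple, do $\mu(M)$ and $\mu(M^*)$ together determine the
coboundary polynomial, or equivalently $T(M)$?  She showed that they
do when $2(g+g^*)\geq n+3$, where $n$, $g$, and $g^*$ are the size,
girth, and cogirth of $M$.  She also asked how sharp this bound is,
and reported a computer search in the first case that it misses, rank
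five on ten elements, which found no counterexample.  We know of no
later progress on these questions.

This paper answers the Main Question.  Call $M$ and $N$ \emph{M\"obius
  equivalent} if $\mu(M)=\mu(N)$ and $\mu(M^*)=\mu(N^*)$.  In Section
\ref{sec:construction}, we construct M\"obius equivalent $3$-connected
matroids on twenty elements that have different numbers of bases.
Theorem \ref{thm:main} identifies all polynomials $T(M)-T(N)$ that
arise from M\"obius equivalent matroids of given girth and cogirth.
It also shows that no more can be learned by counting all flags of
flats, by ranks, in the matroid and in its dual.  In Section
\ref{sec:positive}, we weaken Jurrius's hypothesis to
$g+g^*\geq\min(r,n-r)+2$, where $r$ is the rank, and we show that
there is no counterexample on ten elements.  In Section
\ref{sec:sharp}, we show that the new bound is sharp when $g=g^*=3$
and when $g>g^*\geq 3$.

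The twenty-element example shows the method.  We start with two
matroids that differ only in how some elements are distributed among
the cyclic flats, the lattice, sizes, and ranks of which are kept
fixed; this technique appears in work of Bonin and de Mier
\cite{config}.  We replace those elements by parallel classes, whose
sizes $\mu(M)$ ignores, and by series classes, whose sizes $\mu(M^*)$
ignores.  Finally, we destroy these classes by free extension and
coextension, choosing the sizes so that the M\"obius polynomials still
agree.

\section{Background}

We follow Oxley \cite{oxley} for matroid terminology and standard
results.  The \emph{girth} and \emph{cogirth} of a matroid are the
least sizes of a circuit and of a cocircuit.  The nullity
$|X|-r(X)$ is denoted $\eta(X)$.  We write $[i]_y$ for
$1+y+\cdots+y^{i-1}$.  We often use the fact that if $\sum_i c_iy^i$
is divisible by $(y-1)^{d+1}$, then $\sum_i c_i\varphi(i)=0$ for every
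polynomial $\varphi$ of degree at most $d$.

\subsection{The M\"obius polynomial and flag numbers}

Whitney's subset expansion of the characteristic polynomial of $M/X$,
which is zero unless $X$ is a flat, gives (see also \cite{chain})
\begin{equation}\label{eq:mu}
  \mu(M;s,t)=\sum_{X\subseteq Y\subseteq E(M)}
  (-1)^{|Y-X|}s^{r(X)}t^{r(M)-r(Y)}.
\end{equation}

For $i_1<\cdots<i_m$, the \emph{flag number} $f_{i_1,\ldots,i_m}(M)$
counts the chains of flats of ranks $i_1,\ldots,i_m$.  We have
\begin{equation}\label{eq:flag}
  f_{i_1,\ldots,i_m}(M)=\sum(-1)^{|Y_1-X_1|+\cdots+|Y_m-X_m|},
\end{equation}
where the sum is over all chains
$X_1\subseteq Y_1\subseteq\cdots\subseteq X_m\subseteq Y_m$ with
$r(X_j)=r(Y_j)=i_j$.  Indeed, $Y_m$ ranges over the sets between $X_m$
and $\cl(X_m)$, so summing over it leaves only the terms in which
$X_m$ is a flat; the same then applies to $Y_{m-1}$, and so on.

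We call $M$ and $N$ \emph{flag equivalent} if they have the same flag
numbers and so do $M^*$ and $N^*$.  By Hall's formula for the M\"obius
function, flag equivalent matroids are M\"obius equivalent.  They also
have the same Kazhdan--Lusztig polynomial and $Z$-polynomial, as do
their duals \cite{PXY,Wakefield}.  The next lemma is from
\cite{Jurrius}.

\begin{lemma}\label{lem:params}
  M\"obius equivalent matroids with no loops or coloops have the same
  rank, size, girth, and cogirth.
\end{lemma}

\begin{proof}
  The degrees in $s$ give the rank $r$ and the corank, and so the size
  $n$.  The coefficient of $s^it^{r-i}$ in $\mu(M)$ is the number of
  flats of rank $i$.  If $M$ has girth $g$, this is $\binom{n}{i}$ for
  $i\leq g-2$ and is smaller for $i=g-1$.  The cogirth is found
  dually.
\end{proof}

\subsection{Cyclic flats and planted hyperplanes}

A flat is \emph{cyclic} if it is a union of circuits.  We use the
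following result of \cite{cycflats,sims}.

\begin{thm}\label{thm:axioms}
  Let $\mathcal{Z}$ be a family of subsets of $E$ that is a lattice
  under inclusion, and let $r:\mathcal{Z}\to\mathbb{Z}$ vanish on its
  least member.  Assume that $0<r(G)-r(F)<|G-F|$ whenever
  $F\subsetneq G$, and that
  $$r(F\vee G)+r(F\wedge G)+|(F\cap G)-(F\wedge G)|\leq r(F)+r(G)$$
  whenever $F$ and $G$ are incomparable.  Then
  $X\mapsto\min\{r(F)+|X-F|:F\in\mathcal{Z}\}$ is the rank function of
  a matroid on $E$ whose cyclic flats are the members of
  $\mathcal{Z}$, with the given ranks.  Every matroid arises in this
  way.
\end{thm}

The operation in the next lemma reverses the relaxation of stressed
hyperplanes \cite{FNV}.  We call it \emph{planting} the sets in $\HH$.

\begin{lemma}\label{lem:plant}
  Let $C$ be a matroid of rank $\rho\geq2$ on $E$ with no loops or
  coloops.  Let $\HH$ be a family of subsets $H$ of $E$ with
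  $\rho\leq|H|\leq|E|-2$, any two of which share at most $\rho-2$
  elements.  Assume that $|H\cap F|<r(F)$ for all $H\in\HH$ and all
  proper nonempty cyclic flats $F$ of $C$.  There is a matroid $C_\HH$
  with no loops or coloops that has the rank function of $C$, except
  that the subsets of members of $\HH$ with at least $\rho$ elements
  have rank $\rho-1$ instead of $\rho$.
\end{lemma}

\begin{proof}
  Add the members of $\HH$, with rank $\rho-1$, to the cyclic flats of
  $C$.  Each $H\in\HH$ is incomparable with every other set $F$ in the
  new family apart from $\emptyset$ and $E$, so $H\vee F=E$ and
  $H\wedge F=\emptyset$.  The second condition of Theorem
  \ref{thm:axioms} for this pair is $\rho+|H\cap F|\leq\rho-1+r(F)$,
  which we assumed.  The first holds since $\rho\leq|H|\leq|E|-2$.
  The rank formula shows that only subsets $X$ of members of $\HH$ can
  change rank, and that for these the rank changes from
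  $\min(|X|,\rho)$ to $\min(|X|,\rho-1)$.
\end{proof}

Gammoids include the transversal matroids, and they are closed under
duality and under parallel and free extension.  Each gammoid is
representable over all sufficiently large fields.

\begin{lemma}\label{lem:gammoid}
  In Lemma \ref{lem:plant}, assume that $C$ is uniform and that each
  $H\in\HH$ has $\rho$ elements, at least two of which are in no other
  member of $\HH$.  Then $C_\HH$ is a gammoid.
\end{lemma}

\begin{proof}
  Any $u\geq2$ members of $\HH$ cover at least $\rho+2(u-1)\geq\rho+u$
  elements.  Thus, $|\HH|\leq|E|-\rho$.  Consider the set system that
  consists of $\HH$ and $|E|-\rho-|\HH|$ copies of $E$.  By the same
  count, a set $B$ of size $|E|-\rho$ violates Hall's condition only
  if it misses some $H\in\HH$, that is, $B=E-H$.  So this system is a
  presentation of $C_\HH^*$ as a transversal matroid.
\end{proof}

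\subsection{Parallel and series classes, and free extensions and
  coextensions}

Let $C$ have no loops or coloops, let $P$ and $Q$ be disjoint subsets
of $E(C)$, and let $w$ assign positive integers to their elements.
Form $C^w$ by replacing each $p\in P$ by a set $E_p$ of $w(p)$
parallel elements, and each $q\in Q$ by a set $E_q$ of $w(q)$ elements
in series.  The dual of $C^w$ arises from $C^*$ in the same way, with
$P$ and $Q$ switched.  For $Z\subseteq E(C^w)$, let
$\overline{Z}\subseteq E(C)$ consist of the elements $p\in P$ with
$E_p\cap Z\ne\emptyset$, the elements $q\in Q$ with $E_q\subseteq Z$,
and the elements of $Z$ that were not replaced.  Then
\begin{equation}\label{eq:rankw}
  r_{C^w}(Z)=r_C(\overline{Z})+\sum_{q\in Q}\min(|Z\cap E_q|,w(q)-1).
\end{equation}
Grouping the sets $Z$ by $\overline{Z}$ gives
$$T(C^w)=\sum_{X\subseteq E(C)}(x-1)^{r(C)-r(X)}(y-1)^{\eta(X)}\,
\omega(X),$$ where
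$\omega(X)=\prod_{p\in P\cap X}[w(p)]_y\prod_{q\in Q-X}[w(q)]_x$.
Thus, in the setting of Lemma \ref{lem:plant},
\begin{equation}\label{eq:tutteplant}
  T((C_\HH)^w)-T(C^w)=(xy-x-y)\sum_{H\in\HH}\
  \sum_{X\subseteq H,\ |X|\geq\rho}(y-1)^{|X|-\rho}\omega(X).
\end{equation}

For a matroid $K$, form $K(a,b)$ by adding a set $A$ of $a$ elements
by free extension, and then a set $B$ of $b$ elements by free
coextension.  Its rank function is
\begin{equation}\label{eq:rankab}
  r(Z)=\min\{|Z|,\ r(K)+b,\ r_K(Z\cap E(K))+|Z\cap A|+b\}.
\end{equation}
It follows that $K(a,b)^*=K^*(b,a)$.

\begin{lemma}\label{lem:conn}
  Let $K$ be nonempty with no loops or coloops.  The girth of $K(a,b)$
  is at least $b+2$, with equality if $K$ has a parallel pair.  The
  cogirth is at least $a+2$, with equality if $K$ has a series pair.
  If $a,b\geq1$, then $K(a,b)$ is $(\min(a,b)+2)$-connected.
\end{lemma}

\begin{proof}
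  The first two assertions follow from Equation (\ref{eq:rankab}) and
  duality.  Let $(Z,Z')$ be a partition of the ground set, and let
  $\lambda=r(Z)+r(Z')-r(K(a,b))$.  If one part spans, then $\lambda$
  is the rank of the other, so $\lambda\geq\min(|Z|,|Z'|,b+1)$.
  Dually, if one part is independent, then
  $\lambda\geq\min(|Z|,|Z'|,a+1)$.  Otherwise the third term in
  Equation (\ref{eq:rankab}) is the minimum for both parts, so
  $\lambda\geq a+b>\min(a,b)$.
\end{proof}

\section{A construction to produce M\"obius equivalent
  matroids}\label{sec:construction}

M\"obius equivalent matroids are easier to find if parallel and series
pairs are allowed.  The next theorem lets us remove those pairs
afterwards.

\begin{thm}\label{thm:lift}
  Let $K$ and $K'$ have the same size and rank.  If $T(K)-T(K')$ is
  divisible by $(x-1)^a(y-1)^b$, then
  $$T(K(a,b))-T(K'(a,b))=\frac{x^ay^b}{(x-1)^a(y-1)^b}
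  \bigl(T(K)-T(K')\bigr).$$ If, in addition, $K$ and $K'$ are M\"obius
  equivalent, then so are $K(a,b)$ and $K'(a,b)$.
\end{thm}

\begin{proof}
  By induction and duality, it suffices to treat one free coextension,
  by an element $e$.  So assume that $y-1$ divides $T(K)-T(K')$, that
  is, $K$ and $K'$ have the same number of independent sets of each
  size.  In $K(0,1)$, a set $X\subseteq E(K)$ has rank $r_K(X)$ if it
  is independent in $K$ and rank $r_K(X)+1$ otherwise, while $X\cup e$
  has rank $r_K(X)+1$.  Thus,
  $$T(K(0,1))=T(K)+\frac{T(K)-T(K;x,1)}{y-1}+(x-1)T(K;x,1),$$
  which gives the first assertion.

  Now apply Equation (\ref{eq:mu}) to $K(0,1)$.  The terms with
  $e\in X$ sum to $s\mu(K)$.  When $e\notin X$, the terms for $Y$ and
  $Y\cup e$ cancel unless $Y$ is independent in $K$.  Therefore
  $$\mu(K(0,1))=s\mu(K)+(t-1)\sum_{Y\text{ independent in }K}
  (s-1)^{|Y|}t^{r(K)-|Y|},$$ and so $\mu(K(0,1))=\mu(K'(0,1))$.  The
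  dual of $K(0,1)$ is the free extension of $K^*$.  In it, the ranks
  of $X$ and $X\cup e$ depend only on $r_{K^*}(X)$ and $r(K^*)$.  By
  Equation (\ref{eq:mu}), its M\"obius polynomial is therefore
  determined by $\mu(K^*)$.
\end{proof}

This already answers the question of Jurrius and Pellikaan.

\begin{cor}\label{cor:twenty}
  There are M\"obius equivalent $3$-connected gammoids $M$ and $N$ of
  rank ten on twenty elements for which
  $$T(M)-T(N)=(x+y-xy)x^2y^2(1+x)(1+y).$$
  In particular, $M$ has four more bases than $N$.
\end{cor}

\begin{proof}
  Let $P=\{p_1,p_2,p_3,p_4\}$ and $Q=\{q_1,q_2,q_3,q_4\}$.  In the
  uniform matroid of rank four on $P\cup Q$, plant
  $\{p_1,p_2,q_1,q_2\}$ and $\{p_3,p_4,q_3,q_4\}$ to get $C_1$.  Plant
  $\{p_1,p_2,q_3,q_4\}$ and $\{p_3,p_4,q_1,q_2\}$ instead to get
  $C_2$.  Let $w$ take the values $2,2,4,1$ on $p_1,p_2,p_3,p_4$, and
  likewise on $q_1,q_2,q_3,q_4$.  The matroids $K=C_1^w$ and
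  $K'=C_2^w$ have rank nine and eighteen elements.

  The permutation $(p_1\,p_3)(p_2\,p_4)$ maps $C_1$ onto $C_2$ and
  fixes $Q$, so $K$ and $K'$ have isomorphic lattices of flats.  Using
  $(q_1\,q_3)(q_2\,q_4)$, so do their duals.  Thus, $K$ and $K'$ are
  M\"obius equivalent.  Since $[2]_y^2-[4]_y=y-y^3$, Equation
  (\ref{eq:tutteplant}) gives
  $$T(K)-T(K')=(x+y-xy)(x-x^3)(y-y^3).$$
  Let $M=K(1,1)$ and $N=K'(1,1)$, and apply Theorem \ref{thm:lift} and
  Lemmas \ref{lem:gammoid} and \ref{lem:conn}.
\end{proof}

This difference is nonzero on each hyperbola $(x-1)(y-1)=q$ with
$q\geq2$.  So by Greene's theorem \cite{Greene}, over every
sufficiently large finite field there are linear $[20,10,3]$ codes
that have the same M\"obius polynomial, as do their duals, but that
have different weight enumerators.

To plant many hyperplanes at once, we use the fact that their effects
add.  For valuative invariants of paving matroids, this is due to
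Ferroni and Schr\"oter \cite{FS}.  Call a function $f$ of the
rank-$\rho$ matroids on $E$ a \emph{chain sum} if it is a sum of
terms, each of which depends only on the ranks of the sets in one
chain of subsets of $E$.  By Equations (\ref{eq:mu}) and
(\ref{eq:flag}), M\"obius polynomials and flag numbers are chain sums.
By Equations (\ref{eq:rankw}) and (\ref{eq:rankab}) and the formula
for the dual rank function, they remain chain sums, as functions of
$C$, when they are evaluated at $C^*$, $C^w$, $C^w(a,b)$, or the duals
of the last two.

\begin{lemma}\label{lem:add}
  In the setting of Lemma \ref{lem:plant}, every chain sum $f$
  satisfies
  $$f(C_\HH)-f(C)=\sum_{H\in\HH}\bigl(f(C_{\{H\}})-f(C)\bigr).$$
\end{lemma}

\begin{proof}
  A set with at least $\rho$ elements lies in at most one member of
  $\HH$.  So the ranks along any one chain are changed by at most one
  member of $\HH$, and the equality holds term by term.
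\end{proof}

\section{The differences that occur}

The main result of this section, Theorem \ref{thm:main}, determines
all differences of Tutte polynomials of M\"obius equivalent matroids.
We first give the necessary conditions.  The first is a well-known
identity (see \cite{Brylawski}), and the second restates an
observation in \cite{Jurrius}.

\begin{lemma}\label{lem:divide}
  Let $M$ and $N$ have the same size and rank, and let $D=T(M)-T(N)$.
  \begin{enumerate}
  \item The polynomial $xy-x-y$ divides $D$.
  \item If $M$ and $N$ have girth at least $g$ and $\mu(M)=\mu(N)$,
    then $y^{g-1}$ divides $D$.
  \item If $M$ and $N$ have cogirth at least $g^*$ and
    $\mu(M^*)=\mu(N^*)$, then $x^{g^*-1}$ divides $D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let the size be $n$ and the rank be $r$.  On the irreducible curve
  $(x-1)(y-1)=1$, both Tutte polynomials equal $y^n(y-1)^{-r}$, which
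  gives (1).  If the girth is at least $g$, then
  $s^{r(X)}\equiv s^{|X|}$ modulo $s^{g-1}$ for all $X$.  So by
  Equation (\ref{eq:mu}),
  $$\mu(M;s,t)\equiv\sum_{Y\subseteq E(M)}(s-1)^{|Y|}t^{r-r(Y)}
  \pmod{s^{g-1}}.$$ Setting $s=y$ and $t=(x-1)(y-1)$ turns the right
  side into $(y-1)^rT(M;x,y)$.  This gives (2), and (3) is its dual.
\end{proof}

For the converse, we must know how flag numbers depend on the size of
the parallel class that lies in a planted hyperplane.

\begin{lemma}\label{lem:degree}
  Let $C$ be the uniform matroid of rank $\rho\geq2$ on a set $E$ with
  $|E|\geq\rho+2$.  Let $P=\{p_1,\ldots,p_m\}$ with $w(p_i)=i$, and
  let $Q$ and the values of $w$ on $Q$ be arbitrary.  Fix a
  $(\rho-1)$-element subset $H_0$ of $E-P$, and let $C_i$ be obtained
  from $C$ by planting $H_0\cup p_i$.  If $b\geq1$, then each flag
  number of $C_i^w(a,b)$ is a polynomial in $i$ of degree at most $b$.
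\end{lemma}

\begin{proof}
  We first describe the flats of $J(0,b)$ for any matroid $J$.  Let
  $B$ be the set of new elements.  For $X\subseteq E(J)$ and
  $B'\subseteq B$, call $X\cup B'$ \emph{small} if
  $\eta_J(X)+|B'|<b$.  By Equation (\ref{eq:rankab}), small sets are
  independent flats.  Their subsets are small.  The remaining flats
  are the sets $F\cup B$, where $F$ is a flat of $J$, and $F\cup B$
  has rank $r_J(F)+b$.

  Fix a flag number $f$, and group the flags that it counts by the
  intersection $X$ of their largest small member with $E(J)$, taking
  $X=\emptyset$ if no member is small.  The number of ways to choose
  the small members depends only on their ranks, $|X|$, and
  $\eta_J(X)$.  The other members correspond to a flag of flats of
  $J/X$.  Therefore
  $$f(J(0,b))=\sum_{X\subseteq E(J)}\gamma_J(X),$$
  where $\gamma_J(X)$ is a linear combination of flag numbers of
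  $J/X$, with coefficients that depend only on $|X|$ and $\eta_J(X)$.
  Also, $\gamma_J(X)=0$ if $\eta_J(X)\geq b$.

  Apply this to $J=C^w(a,0)$ and $J_i=C_i^w(a,0)$.  For
  $X\subseteq E(J)$, write $\overline{X}$ for
  $\overline{X\cap E(C^w)}$.  If $\overline{X}\not\subseteq
  H_0\cup p_i$, then each superset of $X$ has the same rank in $J$ and
  $J_i$, so $\gamma_{J_i}(X)=\gamma_J(X)$.  Any other set $X$ is the
  union of a subset of $E_{p_i}$, say of size $e$, and a set $X_0$
  with $\overline{X_0}\subseteq H_0$.  If $e>b$, then $X$ has nullity
  at least $b$, so both terms vanish.

  The lattices of flats of $J$ and $J_i$ do not depend on the sizes of
  the classes $E_{p_1},\ldots,E_{p_m}$, and the transposition of $p_i$
  and $p_{i'}$ fixes $C$ and maps $C_i$ onto $C_{i'}$.  Hence
  $\gamma_{J_i}(X)-\gamma_J(X)$ depends on $e$ and $X_0$, but not on
  $i$.  Summing over $X_0$ gives integers $\psi(e)$, independent of
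  $i$, for which
  $$f(J_i(0,b))=f(J(0,b))+\sum_{e=0}^b\binom{i}{e}\psi(e).\qedhere$$
\end{proof}

\begin{thm}\label{thm:main}
  Let $g,g^*\geq3$.  For a nonzero polynomial $D\in\mathbb{Z}[x,y]$,
  the following statements are equivalent:
  \begin{enumerate}
  \item $D=T(M)-T(N)$ for some M\"obius equivalent matroids $M$ and
    $N$ of girth $g$ and cogirth $g^*$,
  \item $D$ is divisible by $(xy-x-y)x^{g^*-1}y^{g-1}$, and
  \item $D=T(M)-T(N)$ for some flag equivalent
    $\min(g,g^*)$-connected gammoids $M$ and $N$ of girth $g$ and
    cogirth $g^*$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Clearly (3) implies (1), and (1) implies (2) by Lemmas
  \ref{lem:params} and \ref{lem:divide}.  Assume (2).  Let $a=g^*-2$
  and $b=g-2$, and write $D=(xy-x-y)x^{a+1}y^{b+1}G$.  Define integers
  $c_{ij}$ by
  \begin{equation}\label{eq:cij}
    \sum_{1\leq i,j\leq m}c_{ij}\,y^ix^j=xy(x-1)^{a+1}(y-1)^{b+1}G,
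  \end{equation}
  where $m\geq3$ is large enough.  These integers sum to zero.  Let
  $h$ be the sum of the positive ones.

  Let $E$ consist of $P=\{p_1,\ldots,p_m\}$, $Q=\{q_1,\ldots,q_m\}$,
  and $h$ disjoint pairs of further elements.  Set $w(p_i)=w(q_i)=i$,
  and let $C$ be the uniform matroid of rank $m+2$ on $E$.  A set of
  \emph{type} $(i,j)$ is the union of $\{p_i\}$, $Q-q_j$, and one of
  the pairs, so it has $m+2$ elements.  Let $\HH$ consist of $c_{ij}$
  sets of type $(i,j)$ for each positive $c_{ij}$, using each pair
  once.  Define $\HH'$ in the same way from the integers $-c_{ij}$.
  Lemmas \ref{lem:plant} and \ref{lem:gammoid} apply to both families.
  Let $K=(C_\HH)^w$ and $K'=(C_{\HH'})^w$, and let $M=K(a,b)$ and
  $N=K'(a,b)$.  These are gammoids, and by Lemma \ref{lem:conn}, $M$
  and $N$ have the required girth, cogirth, and connectivity.

  The polynomial (\ref{eq:cij}) vanishes when $x=1$ and when $y=1$.
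  So Equation (\ref{eq:tutteplant}) gives
  \begin{align*}
    T(K)-T(K')&=(xy-x-y)\sum_{i,j}c_{ij}[i]_y[j]_x\\
              &=(xy-x-y)\,xy(x-1)^a(y-1)^bG.
  \end{align*}
  By Theorem \ref{thm:lift}, $T(M)-T(N)=D$.

  Let $f$ be a flag number.  The change in $f(C^w(a,b))$ that results
  from planting one set of type $(i,j)$ does not depend on which pair
  is used; call it $\varphi(i,j)$.  By Lemma \ref{lem:add},
  $f(M)-f(N)=\sum_{i,j}c_{ij}\varphi(i,j)$.  For each $j$, Lemma
  \ref{lem:degree} shows that $\varphi(i,j)$ is a polynomial in $i$ of
  degree at most $b$, while $\sum_ic_{ij}y^i$ is divisible by
  $(y-1)^{b+1}$.  Thus, $f(M)=f(N)$.

  Planting a set $H$ of size $m+2$ in $C$ is dual to planting $E-H$ in
  $C^*$, and if $H$ has type $(i,j)$, then $q_j$ is the only element
  of $Q$ in $E-H$.  So the same argument, with the roles of $P$ and
  $Q$, of $i$ and $j$, and of $a$ and $b$ switched, gives
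  $f(M^*)=f(N^*)$.
\end{proof}

Taking $G$ to be a constant gives the following result.

\begin{cor}
  For all positive integers $k$ and $d$, there are flag equivalent
  $k$-connected gammoids whose numbers of bases differ by $d$.
\end{cor}

\section{Matroids for which the Tutte polynomial is
  determined}\label{sec:positive}

If $2(g+g^*)\geq n+3$, then $g+g^*\geq\lfloor n/2\rfloor+2$.  So the
next theorem contains that of Jurrius, and it applies to many more
matroids when the rank is far from $n/2$.

\begin{thm}\label{thm:positive}
  Let $M$ and $N$ be M\"obius equivalent matroids with no loops or
  coloops, of size $n$, rank $r$, girth $g$, and cogirth $g^*$.  If
  $g+g^*\geq\min(r,n-r)+2$, then $T(M)=T(N)$.  In particular, this
  holds if $M$ and $N$ are simple and cosimple and have rank or corank
  at most four.
\end{thm}

\begin{proof}
  Let $D=T(M)-T(N)$.  In both matroids, the sets of rank at most $g-2$
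  are those of size at most $g-2$, so their terms cancel in $D$.  With
  the dual statement, this gives
  \begin{equation}\label{eq:degrees}
    \deg_xD\leq r-g+1\qquad\text{and}\qquad\deg_yD\leq n-r-g^*+1.
  \end{equation}
  If $D\ne0$, then Lemma \ref{lem:divide} gives $\deg_xD\geq g^*$ and
  $\deg_yD\geq g$, and so $g+g^*\leq\min(r,n-r)+1$.
\end{proof}

The smallest case that Theorem \ref{thm:positive} misses is the one
that Jurrius searched.  We show that it has no counterexample.

\begin{thm}\label{thm:ten}
  M\"obius equivalent simple, cosimple matroids on at most ten
  elements have the same Tutte polynomial.
\end{thm}

\begin{proof}
  By Theorem \ref{thm:positive}, we may assume that the matroids, $M$
  and $N$, have ten elements and rank five.  By Lemma \ref{lem:divide}
  and Inequalities (\ref{eq:degrees}),
  $$T(M)-T(N)=\kappa\,(xy-x-y)x^2y^2$$
  for some integer $\kappa$.  Assume that $\kappa\ne0$; by symmetry,
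  we may take $\kappa>0$.

  Expand in powers of $x-1$ and $v=y-1$.  The coefficient of $(x-1)^3$
  on the right is $\kappa(v+2v^2+v^3)$, and on the left it compares
  the numbers of sets of rank two.  Let $\ell_s$ be the number of
  $s$-point lines of $M$ minus that of $N$.  We get $\ell_s=0$ for
  $s\geq6$, then $\ell_5=\kappa$, and then $\ell_4+5\ell_5=2\kappa$.
  So $\ell_4=-3\kappa$, and $N$ has at least three $4$-point lines.
  Since the difference is symmetric in $x$ and $y$, so does $N^*$.

  Three $4$-point lines of $N$ cover at least nine elements, so each
  $4$-point line $L^*$ of $N^*$ meets a $4$-point line $L$ of $N$.  If
  $L\ne L^*$, then some $3$-subset of $L$ and some $3$-subset of $L^*$
  share exactly one element, which is impossible for a circuit and a
  cocircuit.  So $L=L^*$.  Now $r_N(L)+r_{N^*}(L)=|L|$, so $L$ is a
  connected component of $N$.  Thus, $N$ has three components of size
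  four, a contradiction.
\end{proof}

\section{Is the bound sharp?}\label{sec:sharp}

In this section, we construct M\"obius equivalent matroids of rank
$g+g^*-1$ that have different Tutte polynomials.  We now have no room
for parallel classes.  Instead, we use the fact that, in bounded rank,
flag numbers depend on the sizes of flats only through finitely many
moments.

\begin{lemma}\label{lem:poly}
  Fix $k$, a set $E_0$, and a function $\varrho$.  For
  $s_1,\ldots,s_u\geq k$, let $M$ be a rank-$k$ matroid on a disjoint
  union $E_0\cup E_1\cup\cdots\cup E_u$, with $|E_i|=s_i$ for
  $i\geq1$, whose rank function is
  $$r(X)=\varrho\bigl(X\cap E_0,\ \min(|X\cap E_1|,k),\ \ldots,\
  \min(|X\cap E_u|,k)\bigr).$$ Each flag number of $M$ is a polynomial
  in $s_1,\ldots,s_u$ of total degree at most $k^2$.
\end{lemma}

\begin{proof}
  Call the argument of $\varrho$ the \emph{profile} of $X$.  For
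  $i\geq1$, a flat that contains $k$ elements of $E_i$ contains $E_i$.
  Among sets with this property, whether a set is a flat depends only
  on its profile, and not on $s_1,\ldots,s_u$.  The number of flags
  with a given sequence of profiles is a product of multinomial
  coefficients.  The one for $E_i$ is a polynomial in $s_i$ whose
  degree is the largest size of a proper subset of $E_i$ that occurs
  as $F\cap E_i$ with $F$ in the flag.

  If a flat $F$ contains $e\in E_i$ and misses $e'\in E_i$, then $e$
  is a coloop of $M|F$; otherwise, switching $e$ and $e'$ would give
  $e'\in\cl(F-e)$.  So each flat contributes at most its rank to the
  total degree, and a flag has at most $k$ flats of positive rank.
\end{proof}

\begin{thm}\label{thm:sharp}
  If $g>g^*\geq3$, then there are M\"obius equivalent matroids of rank
  $g+g^*-1$, girth $g$, and cogirth $g^*$ that have different Tutte
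  polynomials.
\end{thm}

\begin{proof}
  Let $k=g+g^*-1$ and $a=g^*-2$.  Define integers $c_{js}$ by the
  identity
  \begin{equation}\label{eq:cjs}
    \sum_{j,s}c_{js}\,y^s\alpha^{a+1-j}\beta^j=
    y^{2k}(y-1)^{k^2+1}(\alpha-\beta)\bigl((1+y)\alpha-2y\beta\bigr)^a
  \end{equation}
  in $\mathbb{Z}[y,\alpha,\beta]$.  If $c_{js}\ne0$, then
  $0\leq j\leq a+1$ and $s\geq2k$.

  Let $C$ be the uniform matroid of rank $g$ on $Q\cup\Omega$, where
  $Q=\{q_1,\ldots,q_{a+1}\}$ and $\Omega$ is a large set.  Let
  $P=\emptyset$, and let $w=2$ on $Q$.  A set of \emph{type} $(j,s)$
  consists of $q_1,\ldots,q_j$ and $s-j$ elements of $\Omega$.  Let
  $\HH$ consist of $c_{js}$ sets of type $(j,s)$ for each positive
  $c_{js}$, with disjoint parts in $\Omega$.  Define $\HH'$ in the
  same way from the integers $-c_{js}$.  Since $a+1\leq g-2$, both
  families can be planted.  The matroids $K=(C_\HH)^w$ and
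  $K'=(C_{\HH'})^w$ have rank $k$ and girth $g$.

  We claim that $K$ and $K'$ are M\"obius equivalent.  Since $K^*$ is
  a parallel extension of $C_\HH^*$, the effect of a planted set on
  $\mu(K^*)$ depends only on its size.  Setting $\alpha=\beta=1$ in
  Equation (\ref{eq:cjs}) gives $\sum_jc_{js}=0$ for each $s$, so
  $\mu(K^*)=\mu(K'^*)$ by Lemma \ref{lem:add}.  Next, apply Lemma
  \ref{lem:poly} to $(C_{\{H\}})^w$ with $E_1=\Omega\cap H$ and
  $E_2=\Omega-H$.  It shows that, for fixed $j$, the effect of a set
  of type $(j,s)$ on a flag number of $C^w$ is a polynomial in $s$ of
  degree at most $k^2$.  Since $\sum_sc_{js}y^s$ is divisible by
  $(y-1)^{k^2+1}$, Lemma \ref{lem:add} shows that $K$ and $K'$ have
  the same flag numbers.  This proves the claim.

  For a set $H$ of type $(j,s)$, we have
  \begin{equation}\label{eq:onehyp}
    \sum_{X\subseteq H}(y-1)^{|X|}\omega(X)
    =(x+1)^{a+1-j}(x+y)^jy^{s-j}.
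  \end{equation}
  So the sum of these polynomials over $\HH$, minus that over $\HH'$,
  is the value of (\ref{eq:cjs}) at $\alpha=x+1$ and $\beta=(x+y)/y$,
  which is
  $$x(x-1)^ay^{2k-1}(y-1)^{k^2+a+2}.$$
  This is divisible by $(y-1)^g$, and $\omega(X)$ does not involve
  $y$, so the terms of (\ref{eq:onehyp}) with $|X|<g$ cancel in the
  signed sum.  Equation (\ref{eq:tutteplant}) now gives
  $$T(K)-T(K')=(xy-x-y)\,x(x-1)^ay^{2k-1}(y-1)^{k^2+a+2-g}.$$
  By Theorem \ref{thm:lift}, $K(a,0)$ and $K'(a,0)$ are M\"obius
  equivalent and have different Tutte polynomials.  They have rank $k$
  and girth $g$, and they have cogirth $g^*$ by Lemma \ref{lem:conn}.
\end{proof}

For $g=g^*=3$, the sets in that proof overlap too much to be planted.
We instead subdivide one matroid at two different elements.

\begin{thm}\label{thm:five}
  There are M\"obius equivalent simple, cosimple matroids of rank five
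  that have different Tutte polynomials.
\end{thm}

\begin{proof}
  Write
  $$\Delta(y)=y^5(y-1)^{26}=\sum_{i=1}^my^{a_i}-\sum_{i=1}^my^{a'_i},$$
  with no cancellation.  All $a_i$ and $a'_i$ are at least five, and
  the two sequences have the same power sums up to degree $25$.  Let
  $L$ be the parallel connection, at an element $p$, of lines
  $A_1\cup p,\ldots,A_m\cup p$ with $|A_i|=a_i$.  Define $L'$ in the
  same way, using an element $p'$ and sets $A'_i$ with $|A'_i|=a'_i$.
  Let $C$ be the truncation to rank four of the direct sum of $L$,
  $L'$, and the free matroid on a large set $\Omega$.

  We first plant hyperplanes so that $p$ and $p'$ lie in equally many
  nonspanning sets of each size.  Let $v=y-1$, and let $\Gamma_p$ be
  the sum of $v^{|X|}$ over the sets $X\subseteq E(C)-p$ for which
  $X\cup p$ does not span.  Let $\theta(b)=\sum_{e\geq3}\binom{b}{e}v^e$,
  let $u_i=y^{a_i}-1$ and $u'_i=y^{a'_i}-1$, and let
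  $\nu=|\Omega|+1+\sum_ia'_i$.  Sorting the sets $X$ by how many of
  the sets $A_i$ they meet gives
  $$\Gamma_p=1+\nu v+\binom{\nu}{2}v^2+\sum_i\theta(a'_i+1)
  +(1+\nu v)\sum_iu_i+\sum_{i<j}u_iu_j.$$ The formula for
  $\Gamma_{p'}$ is obtained by switching the two sequences, which does
  not change $\nu$.  Therefore
  $$\Gamma_p-\Gamma_{p'}=\Bigl(2+\nu v-y+\frac12\sum_i(u_i+u'_i)\Bigr)
  \Delta(y)-\frac12\Delta(y^2).$$ Write this as $-\sum_b\beta_by^b$.
  It is divisible by $y^5(y-1)^{26}$, its degree does not depend on
  $|\Omega|$, and the integers $\beta_b$ are $O(|\Omega|)$.

  For each $b$, choose $|\beta_b|$ subsets $B$ of $\Omega$ of size
  $b$, so that no two of the chosen sets share two elements.  This can
  be done greedily when $\Omega$ is large: only $O(|\Omega|)$ pairs
  are ever covered, and only $O(|\Omega|^{b-1})$ sets of size $b$
  contain one of them.  Let $\HH$ consist of the sets $B\cup p$ when
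  $\beta_b>0$ and $B\cup p'$ when $\beta_b<0$.  The proper nonempty
  cyclic flats of $C$ have rank at least two and avoid $\Omega$, and
  none contains both $p$ and $p'$, so Lemma \ref{lem:plant} applies.
  Planting $B\cup p$ adds $\theta(|B|)$ to $\Gamma_p$ and does not
  change $\Gamma_{p'}$, and likewise with $p$ and $p'$ switched.
  Since $\sum_b\beta_by^b$ is divisible by $v^3$, it equals
  $\sum_b\beta_b\theta(b)$.  Thus, $\Gamma_p=\Gamma_{p'}$ in $C_\HH$.

  It follows that $C_\HH\del p$ and $C_\HH\del p'$ have the same
  number of spanning sets of each size, so $x-1$ divides
  $T(C_\HH\del p)-T(C_\HH\del p')$.  This difference is not zero.
  Indeed, the Tutte polynomial of a simple matroid determines the
  sizes of its lines, and the generating functions for the sizes of
  the lines with at least three points in these two matroids differ by
  $(1-y)\Delta(y)$.

  Let $K$ and $K'$ be obtained from $C_\HH$ by adding one element in
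  series with $p$ and with $p'$, respectively.  They are simple and
  have rank five.  Deletion and contraction of the new element give
  $$T(K)-T(K')=x\bigl(T(C_\HH\del p)-T(C_\HH\del p')\bigr).$$
  Also, $\mu(K^*)=\mu(C_\HH^*)=\mu(K'^*)$.

  To compare $\mu(K)$ and $\mu(K')$, fix a flag number.  Let $f_0$ be
  its value on the series extension of $C$ at $p$.  Let $f_1(b)$ and
  $f_2(b)$ be its values when we first plant a single set $B\cup p$ or
  $B\cup p'$, respectively, with $|B|=b$.  Apply Lemma \ref{lem:poly}
  with the classes $A_i$, $A'_i$, $B$, and $\Omega-B$, omitting $B$
  for $f_0$.  It shows that $f_0$, $f_1$, and $f_2$ are polynomials of
  degree at most $25$ in the $a_i$, the $a'_i$, and $b$.  They are
  symmetric in each of the two sequences, so they depend on the
  sequences only through their power sums up to degree $25$.  Hence
  they are unchanged when the sequences are switched, and so they also
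  apply to series extension at $p'$, with $f_1$ and $f_2$ exchanged.
  By Lemma \ref{lem:add}, the flag numbers of $K$ and $K'$ differ by
  $$\sum_b\beta_b\bigl(f_1(b)-f_2(b)\bigr),$$
  which is zero since $(y-1)^{26}$ divides $\sum_b\beta_by^b$.

  Thus, $K$ and $K'$ are M\"obius equivalent.  By Theorem
  \ref{thm:lift} and Lemma \ref{lem:conn}, $K(1,0)$ and $K'(1,0)$ have
  the required properties.
\end{proof}

Dualizing gives the corresponding examples of small corank.  We end
with what these results leave open.  We have not decided whether
Theorem \ref{thm:positive} is sharp in rank $g+g^*-1$ when $g\leq g^*$
and $g^*\geq4$.  By Corollary \ref{cor:twenty} and Theorem
\ref{thm:ten}, the smallest simple, cosimple counterexamples have
between eleven and twenty elements.  Finally, our representable
examples use large fields, and we do not know whether there are simple,
cosimple examples that are binary or graphic.

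\end{document}
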